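\documentclass[aps,amsfonts,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

\title{A Stronger Bound on Two Universal Extra Dimensions\\
and the Single Production of Kaluza-Klein Quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With two universal extra dimensions, the second level excitations can be
singly produced at the LHC. Their decays to lepton pairs give the best
published direct bound on the chiral square compactification,
$1/R>900$~GeV. Here we raise it to $1/R>1.39$~TeV at 95\% CL, for the same
model and cutoff, by showing that the predicted signal exceeds that of a
benchmark excluded by CMS. We also obtain in closed form the one-loop
coupling of a second level quark to a quark and a gluon. It is too small
for quark-gluon fusion to compete with the vector resonance, contrary to
an earlier estimate. The corresponding signal, a dilepton resonance with a
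hard jet, comes mainly from decays of the second level gluon. We estimate
that the data already recorded are sensitive to $1/R\simeq2.1$~TeV.
\end{abstract}

\maketitle

\section{Introduction}

The Large Hadron Collider (LHC) experiments have now searched several
hundred fb$^{-1}$ of data for dilepton resonances without finding a
significant excess~\cite{cms2,atlas3,cms3}. These searches reach new
vector bosons in the TeV range even when their couplings to standard model
(SM) fermions are loop induced. This makes them a good test of theories
whose other signals are hidden by a compressed spectrum. \smallskip

Universal extra dimensions~\cite{ued} are a case in point. Tree level
interactions conserve Kaluza-Klein (KK) number, and loops break it to a
parity~\cite{loops5d}. With two extra dimensions compactified on the chiral
square~\cite{square} one obtains the six-dimensional standard model
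(6DSM)~\cite{bdp}. Its lightest parity-even excitations, the $(1,1)$ modes,
have tree level mass $\sqrt2/R$. They lie below the threshold for two
$(1,0)$ modes and appear as narrow resonances. \smallskip

Burdman, \'Eboli and Spehler~\cite{bes} used the process
\begin{equation}
q\bar q\to B_\mu^{(1,1)}\to\ell^+\ell^-\;,
\label{eq:direct}
\end{equation}
where $B^{(1,1)}_\mu$ is the hypercharge vector mode, to obtain
$1/R>900$~GeV. They also proposed the resonant production of a KK quark,
\begin{equation}
qg\to Q^{(1,1)}\to B_\mu^{(1,1)}q\to\ell^+\ell^-+\hbox{jet}\;,
\label{eq:fusion}
\end{equation}
and found a similar sensitivity from an estimate of its loop induced
vertex. Electroweak precision data give $1/R>920$~GeV~\cite{kakuda}. We
know of no stronger published bound on this model. The later limits on one
universal dimension~\cite{mued} and on the real projective
plane~\cite{rpp} refer to different spectra and decays. \smallskip

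In this paper we reconsider both processes and add a third,
\begin{equation}
q\bar q\to G_\mu^{(1,1)}\to Q^{(1,1)}\bar q\to B_\mu^{(1,1)}q\bar q
\to\ell^+\ell^-+\hbox{2 jets}\;,
\label{eq:cascade}
\end{equation}
which starts from the KK gluon. Such cascades were studied in
Ref.~\cite{bdp} as a source of $t\bar t$ resonances, and their
five-dimensional analogues in Ref.~\cite{level2}, but they are not part of
the signal in Ref.~\cite{bes}. \smallskip

We will show that the dilepton rate is larger than that of a CMS benchmark
over the mass range needed to conclude $1/R>1.39$~TeV. We will also
compute the vertex in Eq.~(\ref{eq:fusion}) at one loop. Pont\'on and
Wang~\cite{pw} pointed out that finite vertices of this type are
calculable on the chiral square, without evaluating them, and Freitas,
Kong and Wiegand~\cite{fkw} studied them in five dimensions. Our result
makes Eq.~(\ref{eq:fusion}) negligible compared with
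Eq.~(\ref{eq:cascade}). No event simulation is used: the numbers follow
from the formulas below and from published values. \smallskip

Section~\ref{model} collects the masses, couplings and decays, and derives
the KK quark vertex. The bound is obtained in Section~\ref{bounds}.
Section~\ref{reach} estimates the reach of larger data sets, and
Section~\ref{concl} contains our conclusions.

\section{The six-dimensional model}
\label{model}

The chiral square is the orbifold $T^2/Z_4$, where the torus has side
$2\pi R$ and $Z_4$ is generated by a rotation $\theta$ through $90^\circ$.
A $(j,k)$ mode has tree level mass $M_{j,k}=\sqrt{j^2+k^2}/R$. If the zero
mode profile is normalized to one, the profile of a massive mode is $1/2$
times a sum of four plane waves related by $\theta$. The fermions are
$Q_+$, $U_-$, $D_-$, $L$ and $E$. Each gauge field $V=G,W,B$ gives vector
modes $V_\mu^{(j,k)}$ and spinless adjoints $V_H^{(j,k)}$. \smallskip

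As in Refs.~\cite{bdp,bes}, we take the operators localized at the fixed
points to be given by their one-loop logarithms, with cutoff
$\Lambda=10/R$. We define
\begin{equation}
l=\frac{1}{16\pi^2}\ln\frac{\Lambda^2R^2}{2}=0.02477\;,\qquad
\Sigma_f=\sum_V g_V^2\,C_V(f)\;,
\end{equation}
where $C_V(f)$ is the quadratic Casimir of the fermion $f$. For
hypercharge it is $Y_f^2$, with $Y_E=-1$. We use the SM couplings at 2~TeV,
\begin{equation}
g_s^2=1.04\;,\qquad g^2=0.40\;,\qquad g'^2=0.132\;,\qquad
\lambda_t^2=0.68\;.
\label{eq:inputs}
\end{equation}
The $(1,1)$ masses of Ref.~\cite{bdp} are listed in Table~\ref{tab:mass}.
According to Eqs.~(2.26) and (2.36) of that paper, $V_\mu^{(1,1)}$ couples
to a zero mode fermion with the SM gauge coupling multiplied by
\begin{equation}
C_f^V=-\Big(b_V\,g_V^2+3\,\Sigma_f+\tfrac12\,n_f\lambda_t^2\Big)\,l\;,
\qquad (b_G,b_W,b_B)=\Big(-7,-\frac{19}{6},\frac{41}{6}\Big)\;.
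\label{eq:C}
\end{equation}
Here $n_f=2$ for the singlet top $U_-^3$, $n_f=1$ for the third generation
doublet $Q_+^3$, and $n_f=0$ otherwise. \smallskip

\begin{table}[htb]
\begin{tabular}{|c||c|c|}
\hline
state & $M/M_{1,1}$ & value\\
\hline
$G_\mu$ & $1+13\,g_s^2\,l$ & 1.335\\
$G_H$ & $1+3\,g_s^2\,l$ & 1.077\\
$B_\mu$ & $1-(83/12)\,g'^2\,l$ & 0.977\\
$B_H$ & $1-(153/4)\,g'^2\,l$ & 0.875\\
$Q_+,\ U_-,\ D_-$ & $1+5\,\Sigma_f\,l$ & 1.209,\ 1.179,\ 1.174\\
$Q_+^3,\ U_-^3$ & $1+(5\,\Sigma_f+3n_f\lambda_t^2/4)\,l$ & 1.222,\ 1.204\\
\hline
\end{tabular}
\caption{Masses of the $(1,1)$ states. The two vector masses are
$M_B=1.382/R$ and $M_G=1.366\,M_B$.}
\label{tab:mass}
\end{table}

The coupling of a $(1,1)$ quark to a quark and a gluon has no logarithm,
and we now compute it. Consider $Q^{(1,1)}(p)\to q(p')\,g(k,\epsilon)$ with
all particles on shell. At order $g_s^3$ the masses take their tree level
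values, $m=1/R$ for the $(1,0)$ modes and $M=\sqrt2\,m$ for the decaying
quark. We use the six-dimensional background field Feynman gauge, and
write each propagator as a torus propagator summed over its four
images~\cite{loops5d,pw}. \smallskip

In a one-loop diagram all image sums but one can be removed by rotating
the vertices. This leaves $\frac14\sum_{j=0}^3$ of a torus diagram with
four-dimensional couplings and with $\theta^j$ inserted on one line, which
we choose to be the gluon. The four plane waves of the incoming quark
contribute equally, so each $j$ has weight
$\frac14\times4\times\frac12=\frac12$. \smallskip

Let $P=(1,1)/R$ be the incoming compact momentum, $n$ that of the internal
quark, and $n'=P-n$ that of the emitted internal gluon. The final state
has no compact momentum, so $n+\theta^jn'=0$, or
\begin{equation}
(1-\theta^j)\,n'=P\;.
\end{equation}
There is no lattice solution for $j=0,2$. For $j=1,3$ the solution is
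unique, and $n$ and $n'$ are $(1,0)/R$ and $(0,1)/R$ in one order or the
other. The whole KK sum is therefore the average of two terms, both with
all internal masses equal to $m$. \smallskip

Write $\slashed n=ma$ and $\slashed n'=mb$, so that $\slashed P=m(a+b)$.
The matrices $a$ and $b$ square to $-1$ and anticommute with each other
and with the $\gamma^\mu$. The two terms differ by $a\leftrightarrow b$.
The external spinors obey $(\slashed p+\slashed P)u=0$ and
$\bar u'\slashed p'=0$. Since $\theta$ also rotates the compact
polarizations, the gluon line acts on a string $X$ of Dirac matrices as
\begin{equation}
{\cal G}[X]=\gamma^\mu X\gamma_\mu+aXb-bXa\;.
\end{equation}
The external gluon is emitted either by the internal quark or by the
internal gluon. These two diagrams give
\begin{equation}
i{\cal M}=g_s^3\,T^c\int\!\frac{d^4\ell}{(2\pi)^4}\,
\frac{(C_F-C_A/2)\,N_1+(C_A/2)\,N_2}
{[\ell^2-m^2]\,[(p-\ell)^2-m^2]\,[(p'-\ell)^2-m^2]}\;,
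\label{eq:loop}
\end{equation}
with $C_F=4/3$, $C_A=3$ and
\begin{align}
N_1&=\bar u'\,{\cal G}\big[(\slashed p'-\slashed\ell+ma)\,\slashed\epsilon\,
(\slashed p-\slashed\ell+ma)\big]\,u\;,\\
N_2&=2\,\bar u'\Big\{\epsilon\!\cdot\!(p-\ell)\,{\cal G}[\slashed\ell+ma]
+\slashed\epsilon\,(\slashed\ell+ma)\,\slashed k
-\slashed k\,(\slashed\ell+ma)\,\slashed\epsilon\Big\}\,u\;.
\end{align}

Both arguments of ${\cal G}$ have the form $X=X_0+X_1a$, where $X_0$ is odd
and $X_1$ is even in the $\gamma^\mu$, and neither contains $a$ or $b$.
Then $aXb-bXa=-2X_0\,ab$, which is odd under $a\leftrightarrow b$ and
vanishes in the average. Thus the spinless adjoint cancels against the
eaten scalar. In the remaining terms the average replaces $ma$ by
$t\slashed P$ with $t=1/2$. We keep $t$ explicit in order to check the
result. \smallskip

The on-shell amplitude is a combination of $\bar u'\slashed\epsilon u$ and
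$(p\cdot\epsilon)\,\bar u'\slashed pu$. Since $2p\cdot k=M^2$, gauge
invariance allows only
\begin{equation}
S=\bar u'\big[2(p\cdot\epsilon)\,\slashed p-M^2\slashed\epsilon\big]u\;.
\end{equation}
It is therefore enough to find the coefficient of $p\cdot\epsilon$, and we
write $\doteq$ for equality up to multiples of $\bar u'\slashed\epsilon u$.
Mixing on the external quark legs gives only such multiples. Mixing on the
gluon leg vanishes for $k^2=k\cdot\epsilon=0$. The equation
$\bar u'\slashed p'=0$ implies
\begin{equation}
S=\bar u'\slashed p\slashed\epsilon\slashed p\,u
=\bar u'\slashed p\slashed\epsilon\slashed p'u
=\bar u'\slashed k\slashed\epsilon\slashed p\,u
=\bar u'(\slashed\epsilon\slashed p'\slashed k
-\slashed k\slashed p'\slashed\epsilon)\,u\;.
\label{eq:ids}
\end{equation}

We assign Feynman parameters $z$, $x$, $y$ to the three propagators of
Eq.~(\ref{eq:loop}), in that order, and shift $\ell$ by
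$\ell_0=xp+yp'=(1-z)p'+xk$. The denominator becomes $(\ell^2-\Delta)^3$ with
$\Delta=m^2(1-2xz)$. Terms quadratic in the shifted momentum are
proportional to $\slashed\epsilon$. With $K=p-\ell_0$ and $K'=p'-\ell_0$
we have $\epsilon\cdot K=\epsilon\cdot K'=z\,p\cdot\epsilon$, and
Eq.~(\ref{eq:ids}) gives
\begin{align}
N_1&\doteq\bar u'\big[-2\slashed K\slashed\epsilon\slashed K'
-4t\,\epsilon\!\cdot\!(K+K')\,\slashed P\big]u
\doteq\big[-2z(1-x)+4tz\big]\,S\;,
\label{eq:N1}\\
N_2&\doteq2z\,(p\cdot\epsilon)\,\bar u'(-2\slashed\ell_0-4t\slashed P)u
+2(1-z)S-4tS
\doteq\big[-2xz+(2-4t)(1-z)\big]\,S\;.
\label{eq:N2}
\end{align}
At $t=1/2$ these reduce to $N_1\doteq-N_2\doteq2xz\,S$. The momentum
integral supplies $-i/(16\pi^2\Delta)$, and the parameter integral is
\begin{equation}
\int_0^1\!dz\int_0^{1-z}\!dx\,\frac{2xz}{1-2xz}
=-\int_0^1\frac{dz}{2z}\ln\big[1-2z(1-z)\big]-\frac12
=\frac{\pi^2}{16}-\frac12\;,
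\end{equation}
where we used
$\int_0^1dz\,z^{-1}\ln[1-4\tau z(1-z)]=-2\arcsin^2\!\sqrt\tau$. Hence
\begin{equation}
{\cal M}=\frac{g_s^3}{16\pi^2m^2}\,(C_A-C_F)
\Big(\frac{\pi^2}{16}-\frac12\Big)\,T^c\,S\;.
\end{equation}
In four-dimensional notation $S$ equals
$M\,\bar u'\slashed k\slashed\epsilon u$ up to a phase. The on-shell vertex
is then a single dipole,
\begin{equation}
\frac{g_sf}{2M}\,\overline{Q^{(1,1)}}\sigma^{\mu\nu}T^cq\;G^c_{\mu\nu}
+{\rm h.c.}\;,\qquad
f=\frac{\alpha_s}{4\pi}\,(C_A-C_F)\Big(\frac{\pi^2}{8}-1\Big)
=2.6\times10^{-3}\;,
\label{eq:f}
\end{equation}
and $\Gamma(Q^{(1,1)}\to qg)=\alpha_sf^2M/3=1.8\times10^{-7}M$.
Eq.~(\ref{eq:f}) replaces the two coefficients estimated in
Ref.~\cite{bes}, whose operators are both proportional to $S$ on shell.
\smallskip

We have made two checks. The first tests the Dirac algebra. For a heavy
vector of mass $M_V$ and a light internal fermion, $\Delta$ becomes
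$zM_V^2$ in Eq.~(\ref{eq:N1}) and $(1-z)M_V^2$ in Eq.~(\ref{eq:N2}). The
parameter integrals are then $-\frac23+2t$ and $\frac56-2t$, in units of
$1/M_V^2$. These are the known neutral and charged vector coefficients of a
lepton magnetic moment~\cite{leveille}, with $t$ the ratio of internal to
external fermion mass. \smallskip

The second check tests the image weights. The same rules give the
self-energy numerator $-2\slashed\ell-2\slashed P$, and so the logarithmic
mixing term $g_s^2C_F\,l\;\bar q\,(\slashed p+2\slashed P)\,Q^{(1,1)}$. In
units of $g_s^2C_Fl$, the gauge covariant completion of $\slashed p$
contributes $+1$ to $C_q^V$, and mass mixing on each quark leg contributes
$-2$. The sum is $-3$, in agreement with Eq.~(\ref{eq:C}). \smallskip

We turn to the decays. With $\kappa_f=-C_f^B/l$, a fermion multiplet with
$d_f$ components contributes
\begin{equation}
\Gamma(B_\mu^{(1,1)}\to f\bar f)=\frac{g'^2l^2M_B}{24\pi}\,
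d_fY_f^2\kappa_f^2\;.
\end{equation}
The weights are given in Table~\ref{tab:B}. They add up to $174.9$ for
three generations, so $\Gamma_B/M_B=1.9\times10^{-4}$. The branching ratio
into one charged lepton flavor is
\begin{equation}
{\cal B}_\ell=\frac{\kappa_L^2/4+\kappa_E^2}{174.9}=1.48\%\;.
\label{eq:Bl}
\end{equation}
Like Ref.~\cite{bes} we omit decays into the Higgs doublet. Their weight
$\kappa_H^2/4$ would change the total by only 2\% even for $\kappa_H=4$.
\smallskip

\begin{table}[htb]
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
 & $Q_+$ & $U_-$ & $D_-$ & $L$ & $E$ & $Q_+^3$ & $U_-^3$\\
\hline
$d_fY_f^2$ & 1/6 & 4/3 & 1/3 & 1/2 & 1 & 1/6 & 4/3\\
$\kappa_f$ & 5.973 & 5.238 & 5.106 & 1.901 & 1.298 & 6.313 & 5.918\\
$d_fY_f^2\kappa_f^2$ & 5.95 & 36.58 & 8.69 & 1.81 & 1.68 & 6.64 & 46.70\\
\hline
\end{tabular}
\caption{Couplings and decay weights of $B_\mu^{(1,1)}$.}
\label{tab:B}
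\end{table}

The KK quarks decay through bulk vertices, with widths
\begin{equation}
\Gamma(Q\to V_Hq)=\frac{g_V^2C_V(Q)M_Q}{32\pi}(1-\rho)^2\;,\qquad
\Gamma(Q\to V_\mu q)=\frac{g_V^2C_V(Q)M_Q}{32\pi}(1-\rho)^2
\Big(2+\frac1\rho\Big)\;,
\end{equation}
where $\rho$ is the squared ratio of daughter to parent KK mass. In units
of $M_Q/32\pi$, the widths into $(G_H,B_\mu,B_H)$ are
$(0.0378,0.0198,0.0118)$ for $U_-$ and $(0.0343,0.0047,0.0029)$ for $D_-$.
The branching ratios into $B_\mu^{(1,1)}$ are thus 28.5\% and 11.3\%. For
$Q_+$ it is about 1\%~\cite{bes}. \smallskip

The widths of $G_\mu^{(1,1)}$ per quark species are
\begin{equation}
\Gamma(G_\mu\to Q\bar q+\bar Qq)=\frac{g_s^2M_G}{24\pi}(1-\rho)^2
\Big(1+\frac\rho2\Big)\;,\qquad
\Gamma(G_\mu\to q\bar q)=\frac{g_s^2M_G}{48\pi}\,(C_q^G)^2\;.
\end{equation}
In units of $g_s^2M_G/24\pi$, the first is $0.0673$, $0.0716$ and $0.0453$
for $U_-$, $D_-$ and each component of $Q_+$. It is $0.0487$ for $U_-^3$
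and $0.0373$ for each component of $Q_+^3$. The twelve species add up to
$0.654$. Eq.~(\ref{eq:C}) gives $C^G=0.0729$, $0.0762$ and $0.0547$ for
$U_-$, $D_-$ and $Q_+$, so the $q\bar q$ modes add at most $0.026$. We keep
the top channels in the total width with no phase space suppression from
$m_t$, and count neither them nor the doublets as signal. This gives the
conservative value
\begin{equation}
{\cal B}(G_\mu^{(1,1)}\to B_\mu^{(1,1)}q\bar q)=
\frac{2(0.0673)(0.285)+3(0.0716)(0.113)}{0.680}=9.2\%\;.
\label{eq:BG}
\end{equation}

With the coupling ratios of Ref.~\cite{bdp} in place of
Eq.~(\ref{eq:inputs}), our formulas give 3\% for
$B_\mu^{(1,1)}\to\sum\ell^+\ell^-$ and 25\% for
$U_-^{(1,1)}\to B_\mu^{(1,1)}u$. Ref.~\cite{bes} quotes 3\% and 24\%.

\section{Improved bound on the 6DSM}
\label{bounds}

The CMS collaboration searched for dilepton resonances in up to
140~fb$^{-1}$ at 13~TeV~\cite{cms2}. One of its benchmarks is a dark matter
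mediator with universal vector couplings $g_q=0.1$ to quarks and
$g_\ell=0.01$ to leptons. When the decay into dark matter is closed,
mediator masses below 1.92~TeV are excluded at 95\% CL. Since
$M_B<1.25$~TeV is already ruled out~\cite{bes}, we compare the 6DSM with
this benchmark between 1.25 and 1.92~TeV. \smallskip

For a narrow vector $V$ we have
$\hat\sigma(q\bar q\to V)=(\pi/6)\,h_q\,\delta(\hat s-M_V^2)$. Here
$h_q=g_L^2+g_R^2$ for a color singlet, and $4/3$ times this for an octet.
Following Ref.~\cite{cddt} we write
\begin{equation}
\sigma(pp\to V)=h_uw_u+h_dw_d=w(M_V)\,\frac{h_u+rh_d}{1+r}\;,\qquad
w=w_u+w_d\;,\quad r=\frac{w_d}{w_u}\;,
\end{equation}
where the parton luminosities $w_{u,d}$ depend only on the mass. For
protons at these masses $r$ is close to $1/2$, but we will only need
$r\le1$. \smallskip

The benchmark has $h_u=h_d=2g_q^2$ and a branching ratio per lepton flavor
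of at most $g_\ell^2/(18g_q^2)$. Its signal is
\begin{equation}
(\sigma{\cal B})_{\rm CMS}=1.11\times10^{-5}\;w(M_V)\;.
\label{eq:bench}
\end{equation}
In the 6DSM, Table~\ref{tab:B} and the values of $C^G$ above give
\begin{align}
h_u^B&=g'^2l^2\Big(\frac{\kappa_Q^2}{36}+\frac{4\kappa_U^2}{9}\Big)
=1.068\times10^{-3}\;,&
h_u^G&=\frac43g_s^2\big[(C_Q^G)^2+(C_U^G)^2\big]=1.15\times10^{-2}\;,
\nonumber\\
h_d^B&=g'^2l^2\Big(\frac{\kappa_Q^2}{36}+\frac{\kappa_D^2}{9}\Big)
=0.315\times10^{-3}\;,&
h_d^G&=\frac43g_s^2\big[(C_Q^G)^2+(C_D^G)^2\big]=1.22\times10^{-2}\;.
\end{align}
The processes (\ref{eq:direct}) and (\ref{eq:cascade}) feed the same
dilepton peak. Using Eqs.~(\ref{eq:Bl}) and (\ref{eq:BG}), together with
$h_d^G>h_u^G$, their sum obeys
\begin{equation}
(\sigma{\cal B})_{\rm 6DSM}\ge
\Big[\frac{1.58+0.466\,r}{1+r}+1.56\,\eta\Big]\times10^{-5}\;w(M_B)\;,
\qquad \eta=\frac{w(1.366\,M_B)}{w(M_B)}\;.
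\label{eq:signal}
\end{equation}

The ratio $\eta$ can be taken from any published cross section with
$h_u=h_d$. We use the neutral member of the heavy vector triplet (model A),
whose branching ratio into $WW$ plus $ZH$ is constant at large mass. The
13~TeV cross sections tabulated in Ref.~\cite{hvt}, summed over these two
modes, are
\begin{equation}
\begin{array}{c|ccccccc}
M_V~({\rm TeV}) & 1.0 & 1.5 & 2.0 & 2.5 & 3.0 & 3.5 & 4.0\\
\hline
\sigma{\cal B}~({\rm fb}) & 478 & 78.4 & 18.5 & 5.19 & 1.61 & 0.526 & 0.177
\end{array}
\label{eq:lumi}
\end{equation}
Interpolating the logarithm linearly, $\eta$ falls from $0.22$ at
$M_B=1.25$~TeV to $0.16$ at 2~TeV. \smallskip

The first term in the bracket of Eq.~(\ref{eq:signal}) decreases with $r$.
For $r\le1$ and $\eta\ge0.16$ the bracket is therefore at least
$1.02+0.25=1.27$, against $1.11$ in Eq.~(\ref{eq:bench}). For $r=1/2$ it is
at least $1.45$. The 6DSM signal exceeds the excluded one at every mass in
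the range, so at 95\% CL
\begin{equation}
M_B>1.92\hbox{ TeV}\;,
\end{equation}
or, by Table~\ref{tab:mass},
\begin{equation}
\frac1R>1.39\hbox{ TeV}\;.
\label{eq:bound}
\end{equation}

For direct production the comparison is insensitive to QCD corrections and
to the detector. Both signals are narrow color singlet vectors made in
$q\bar q$ annihilation. Their chiral couplings differ, but this affects
only the forward-backward asymmetry, which drops out of charge symmetric
cuts. For the cascade we assumed the same $K$ factor and acceptance, since
the search is inclusive and the leptons are just as hard. The bound does
not hinge on this assumption: with the cascade removed altogether,
Eq.~(\ref{eq:signal}) still exceeds Eq.~(\ref{eq:bench}) for $r<0.72$.
\smallskip

The one-loop couplings of colored particles are known to be uncertain at
order one~\cite{bdp,pw}. This matters little for the direct rate, which is
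proportional to
$\Gamma(B_\mu\to\ell^+\ell^-)\,{\cal B}(B_\mu\to q\bar q)$. The first
factor is purely electroweak and the second is nearly saturated. Halving or
doubling the $g_s^2$ term of $\kappa_q$ changes the rate by only $-13\%$ or
$+7\%$. The cutoff is more important, since the direct rate scales as
$l^2$. Eq.~(\ref{eq:bound}) therefore persists for $\Lambda R>10$, but we
do not claim it for appreciably lower cutoffs. \smallskip

Higgs data point to a similar scale. The KK top quarks raise the
Higgs-gluon amplitude by the fraction~\cite{higgs6d}
$\delta=\lambda_t^2v^2R^2\sum(j^2+k^2)^{-1}\simeq(0.42~{\rm TeV})^2R^2$,
with $v=246$~GeV and the sum cut at $\Lambda$. The measured gluon fusion
strength $0.97^{+0.08}_{-0.07}$~\cite{higgs} allows roughly
$\delta\lesssim0.09$, or $1/R\gtrsim1.4$~TeV. This is an estimate rather
than a fit, and Eq.~(\ref{eq:bound}) does not use it.

\section{Further reach of the LHC}
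\label{reach}

The Run~3 searches~\cite{atlas3,cms3} are more sensitive than the one used
above. We have not recast their observed limit curves, so this section
contains leading order estimates and no further exclusion. We set $r=1/2$.
The triplet of Eq.~(\ref{eq:lumi}) has fermion and Higgs couplings
$|g_f|=0.55$ and $|g_H|=0.56$~\cite{hvtpar}. Its tabulated cross section is
thus $w\,(g_f^2/4)\,g_H^2/(g_H^2+24g_f^2)=3.1\times10^{-3}\,w$, which fixes
$w$. The resulting 6DSM rates are shown in Table~\ref{tab:rates}.

\begin{table}[htb]
\begin{tabular}{|c|c||c|c|c|}
\hline
$M_B$ (TeV) & $1/R$ (TeV) & direct (fb) & cascade/direct & total (fb)\\
\hline
1.5 & 1.09 & 0.31 & 0.28 & 0.39\\
2.0 & 1.45 & 0.072 & 0.22 & 0.088\\
2.5 & 1.81 & 0.020 & 0.16 & 0.024\\
3.0 & 2.17 & 0.0063 & 0.12 & 0.0070\\
\hline
\end{tabular}
\caption{Cross section times branching ratio into one lepton flavor at
13~TeV. The last row extrapolates Eq.~(\ref{eq:lumi}) to $M_G=4.1$~TeV.}
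\label{tab:rates}
\end{table}

\subsection{The inclusive $\ell^+\ell^-$ channel}

The dominant background is Drell-Yan production, with
$\hat\sigma=D_q/(144\pi\hat s)$. Here
$D_q=\sum(g^2T^3_qT^3_\ell+g'^2Y_qY_\ell)^2$, summed over chiralities, so
that $D_u=0.0225$ and $D_d=0.0108$. We adopt the mass window of
Ref.~\cite{bes}, whose full width is $0.1\,M_B$. The parton luminosity $w$
cancels in the ratio of direct signal to background,
\begin{equation}
\frac{N_s^{\rm direct}}{N_b}=\frac{12\pi^2}{0.1}\,
\frac{(h_u^B+rh_d^B)\,{\cal B}_\ell}{D_u+rD_d}=0.77\;.
\end{equation}
The cascade raises this to about $0.9$. A median 95\% CL exclusion requires
$2[N_s-N_b\ln(1+N_s/N_b)]=1.96^2$~\cite{cowan}, that is, about seven signal
events. \smallskip

We take lepton efficiencies of 100\% per muon and 90\% per electron, as in
Ref.~\cite{bes}, and assume an acceptance of 95\%. For 100~fb$^{-1}$,
Table~\ref{tab:rates} then gives a reach of $1/R\simeq1.7$~TeV, close to the
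projection made there. CMS has now analyzed about
420~fb$^{-1}$~\cite{cms3}. Treating all of it as 13~TeV data, the required
rate is about $0.01$~fb, which corresponds to $M_B\simeq2.9$~TeV or
$1/R\simeq2.1$~TeV.

\subsection{The $(1,1)$ KK quark channel}

The dipole in Eq.~(\ref{eq:f}) gives
$\hat\sigma(qg\to Q^{(1,1)})=(\pi^2\alpha_sf^2/3)\,\delta(\hat s-M_Q^2)$.
In the normalization of Section~\ref{bounds} this is
$h=2\pi\alpha_sf^2=3.4\times10^{-6}$. For each flavor, the singlet and
doublet branching ratios into $B_\mu^{(1,1)}$ add up to less than $0.30$.
Dividing by $(h_u^B+rh_d^B)/(1+r)=8.2\times10^{-4}$ we find
\begin{equation}
\frac{\sigma(qg\to Q^{(1,1)}\to B_\mu^{(1,1)}q)}
{\sigma(q\bar q\to B_\mu^{(1,1)})}
<1.3\times10^{-3}\;\frac{w_{qg}(1.2\,M_B)}{w(M_B)}\;,
\label{eq:ratio}
\end{equation}
where $w_{qg}$ is the quark-gluon luminosity summed over flavors.
\smallskip

Even a background-free search needs three events, against seven in the
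inclusive channel. Equal sensitivity would thus require a luminosity ratio
above 300 in Eq.~(\ref{eq:ratio}). The actual ratio is of order ten or
less, since the gluon density exceeds that of a light antiquark by about
one order of magnitude at the relevant momentum fractions. Quark-gluon
fusion is then at most a percent level effect at one loop. Higher orders
could change $f$ appreciably, because of the cancellations in
Eqs.~(\ref{eq:N1}) and (\ref{eq:N2}). They would have to multiply it by
more than five to make this process competitive. \smallskip

The KK quarks are nevertheless accessible through Eq.~(\ref{eq:cascade}),
whose rate is 12--28\% of the direct one. These events contain two jets,
with energies of about $0.21/R$ and $0.26/R$ in the rest frames of their
parents. The invariant masses $m_{\ell\ell}$, $m_{\ell\ell j}$ and
$m_{\ell\ell jj}$ peak in the ratios $1:1.20:1.37$, so that three $(1,1)$
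states appear in one channel. Adding electrons and muons,
Table~\ref{tab:rates} gives about 13 such events before cuts for
$1/R=1.45$~TeV and 420~fb$^{-1}$. It gives about 20 for $1/R=1.8$~TeV and
3000~fb$^{-1}$.

\section{Conclusions}
\label{concl}

We have raised the direct bound on the 6DSM with $\Lambda=10/R$ from
$1/R>900$~GeV to $1/R>1.39$~TeV. This also supersedes the published
electroweak precision bound. The result follows from a comparison with an
excluded benchmark, in which most of the dependence on parton densities,
QCD corrections and detector response cancels. A recast of the Run~3 limit
curves remains to be done, and we expect it to reach about 2~TeV.
\smallskip

We have also computed the one-loop vertex of a $(1,1)$ quark with a quark
and a gluon. It is a single finite dipole proportional to
$(C_A-C_F)(\pi^2-8)$, and it makes resonant KK quark production negligible.
The model-specific signal of a dilepton resonance with hard jets comes
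instead from the decays of the $(1,1)$ gluon, and searches for it should be
designed around that two-jet topology.

\end{document}
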